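\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Cogenerators and Brown representability for the dual]
{Well generated categories with cogenerators and Brown representability for the dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coloc}{Coloc}
\DeclareMathOperator{\cone}{cone}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ab}{\mathcal{A}b}
\newcommand{\opp}{^{\mathit{o}}}
\newcommand{\ProjR}{\hbox{\rm Proj-}R}
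\newcommand{\Htp}[1]{\mathbf{K}({#1})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We prove that the dual of a well generated triangulated category satisfies Brown representability whenever the category is cogenerated by a set of $\alpha$--pure--injective objects. If there is a proper class of strongly compact cardinals, it follows that the dual satisfies Brown representability if and only if the category has a cogenerating set. In ZFC, we show that the property descends along conservative coproduct preserving functors, and that it holds for the homotopy category of $\Add M$, where $M$ is any direct sum of countably generated modules over any ring.
\end{abstract}

\maketitle

\section{Introduction and the main results}

This note concerns the covariant half of Brown representability. Well generated triangulated categories satisfy the contravariant half, and Neeman's book \cite{N} raises the question of the other one. The known criteria start from a set of cogenerators and then ask more of it. The cogenerators come from having enough injectives in an auxiliary abelian category in \cite[Theorem 8.6.1]{N}, they are symmetric to a set of generators in \cite[Theorem B]{KB}, and they are $0$--cocompact in \cite[Appendix A]{OPS}. Modoi's criterion \cite[Theorem 8]{MD} requires every object to be the homotopy limit of a countable tower built from their products. He applied it to left--complete derived categories in \cite{MBD}. In \cite{MKP} he applied it to the homotopy category $\Htp\ProjR$ of projective modules over an arbitrary ring, using the cogenerators found by Neeman in \cite{NKP}.

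The last result is our starting point. Its proof depends on the fact that a composite of two maps invisible to the cogenerators is invisible to the generators. In \cite{MC} Modoi replaced two by any fixed finite number, and he obtained the same conclusion for rings with several objects and for pure--projective modules. In the opposite direction, Modoi and \v{S}\v{t}ov\'\i\v{c}ek showed that cogenerators are indispensable \cite[Proposition 5]{MS}. We remove the finite bound altogether. Under a large cardinal hypothesis, this makes the necessary condition sufficient.

Let $\T$ be a triangulated category with products and with suspension functor $[1]$. We say that $\T\opp$ \emph{satisfies Brown representability} if every product preserving homological functor $\T\to\Ab$ is isomorphic to $\T(W,-)$ for some $W\in\T$. A class $\CS$ \emph{cogenerates} $\T$ if $X=0$ whenever $\T(X,S[n])=0$ for all $S\in\CS$ and $n\in\Z$. The smallest triangulated subcategory containing $\CS$ and closed under products is written $\Coloc\CS$. Subcategories are full and closed under isomorphisms.

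Suppose that $\T$ is well generated. We call a regular cardinal $\alpha$ \emph{admissible} if $\T$ is $\alpha$--compactly generated; all sufficiently large regular cardinals are admissible. For such $\alpha$, let $\T^\alpha$ be the subcategory of $\alpha$--compact objects. A map $\varphi$ is an \emph{$\alpha$--phantom} if $\T(Z,\varphi)=0$ for all $Z\in\T^\alpha$. An object $E$ is \emph{$\alpha$--pure--injective} if every $\alpha$--phantom with target $E$ is zero. Finally, an uncountable regular cardinal $\kappa$ is \emph{strongly compact} if every $\kappa$--complete filter extends to a $\kappa$--complete ultrafilter.

Our first result is the following. Like the other two, it does not require the categories to have models.

\begin{thm}\label{main}
For a well generated triangulated category $\T$ consider the statements:
\begin{enumerate}
\item[(i)] For some admissible $\alpha$, a set of $\alpha$--pure--injective objects cogenerates $\T$.
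\item[(ii)] $\T\opp$ satisfies Brown representability.
\item[(iii)] $\T=\Coloc\CS$ for some set $\CS$.
\item[(iv)] Some set of objects cogenerates $\T$.
\end{enumerate}
Then {\rm(i)} implies {\rm(ii)} and {\rm(iii)}, and each of these implies {\rm(iv)}. If there is a proper class of strongly compact cardinals, then the four statements are equivalent, and $\T=\Coloc\CS$ for every cogenerating set $\CS$.
\end{thm}

Large cardinals enter only in the last sentence of the theorem. We have not been able to decide whether (iv) implies (ii) in ZFC alone. The theorem does show that ZFC cannot provide a counterexample, unless a proper class of strongly compact cardinals is inconsistent. The next two results are theorems of ZFC.

\begin{thm}\label{descent}
Let $H:\T\to\U$ be a coproduct preserving triangulated functor between well generated categories, such that $HX=0$ implies $X=0$. If $\U\opp$ satisfies Brown representability, then so does $\T\opp$.
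\end{thm}

Let $R$ be a ring, possibly with several objects, and let $\C$ be a set of right $R$--modules. We write $\Add\C$ for the category of direct summands of direct sums of modules in $\C$, and $\Htp{\Add\C}$ for its homotopy category of unbounded complexes.

\begin{thm}\label{add}
If $\C$ is any set of countably generated $R$--modules, then $\Htp{\Add\C}\opp$ satisfies Brown representability.
\end{thm}

The choice $\C=\{R\}$ gives the theorem of \cite{MKP}. The representable modules and the finitely presented modules give \cite[Theorem 2.1 and Corollary 2.2]{MC}. In general $\Add\C$ is not a category of projective modules, even over a ring with several objects. For instance, if $\C$ represents the countable abelian groups, then $\Add\C$ contains $\Z(p^\infty)$. This group has a local endomorphism ring, yet $\Hom(\Z(p^\infty),-)$ does not preserve direct sums in $\Add\C$.

\section{The proofs}

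We begin with the standard facts that we need about a well generated category $\T$; see \cite[Chapters 3, 4 and 8]{N} and \cite{KW}. It satisfies Brown representability for contravariant functors, and in particular it has products. For admissible $\alpha$ the following hold.
\begin{enumerate}
\item[(W1)] $\T^\alpha$ is essentially small. For regular $\beta\geq\alpha$, the category $\T^\beta$ is the smallest thick subcategory containing $\T^\alpha$ and closed under coproducts of fewer than $\beta$ objects. Every object lies in some $\T^\beta$.
\item[(W2)] The only localizing subcategory containing $\T^\alpha$ is $\T$. In particular, a map $f$ is invertible if $\T(Z,f)$ is so for all $Z\in\T^\alpha$.
\item[(W3)] Every map $Z\to\coprod_{i\in I}Y_i$ with $Z\in\T^\alpha$ factors through a coproduct of maps $Z_i\to Y_i$, where $Z_i\in\T^\alpha$ and fewer than $\alpha$ of the $Z_i$ are nonzero.
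\end{enumerate}
When indexing by objects of $\T^\alpha$ we tacitly use a skeleton. If $K\to X\stackrel{f}{\to}Y\to C$ is a triangle, we call $K\to X$ the \emph{fibre} of $f$ and write $C=\cone f$.

Let $\E$ be a class of objects closed under shifts. A map $\varphi$ is a \emph{ghost} if $\T(\varphi,E)=0$ for all $E\in\E$. We call $\E$ a \emph{test class} if:
\begin{enumerate}
\item[(T1)] $\E$ cogenerates $\T$.
\item[(T2)] Every object $X$ has an $\E$--preenvelope, that is, a map to an object of $\E$ through which all maps from $X$ to objects of $\E$ factor.
\item[(T3)] For every object $Z$ there is an admissible $\beta$ such that each ghost $Z\to Y$ factors as $Z\to Z'\to Y$, where $Z\to Z'$ is a ghost and $Z'\in\T^\beta$.
\end{enumerate}
Given a test class and an admissible $\alpha_0$, we can use (W1) to choose admissible cardinals
\[\alpha_0<\alpha_1<\alpha_2<\cdots<\alpha\]
such that $\beta=\alpha_{n+1}$ works in (T3) for all $Z\in\T^{\alpha_n}$. We call such a choice a \emph{scale} over $\alpha_0$.

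The first lemma replaces the nilpotence used in \cite{MKP,MC}. Its conclusion is in the spirit of the long localization towers of Dror and Dwyer \cite{DD}.

\begin{lem}\label{coloc}
If $\E$ is a test class, then $\T=\Coloc\E$.
\end{lem}

\begin{proof}
Put $\CL=\Coloc\E$, fix a scale over an admissible $\alpha_0$, and let $X\in\T$. We first find an $\alpha_0$--phantom $X'\to X$ whose cone is in $\CL$.

Call $z:Z\to X$ \emph{invisible} if $gz=0$ for every map $g$ from $X$ to an object of $\CL$. For each $z:Z\to X$ with $Z\in\T^\alpha$ which is not invisible, choose $g_z:X\to L_z$ with $L_z\in\CL$ and $g_zz\neq0$. Let $f:X'\to X$ be the fibre of $(g_z):X\to\prod L_z$. Then $\cone f\in\CL$, and $fz'$ is invisible for every $z':Z\to X'$ with $Z\in\T^\alpha$. Let $e:X''\to X'$ be the fibre of an $\E$--preenvelope of $X'$. It is a ghost, and $\cone(fe)\in\CL$ by the octahedral axiom. Hence every invisible map factors through $fe$.

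Let $z_0:Z_0\to X$ be invisible, with $Z_0\in\T^{\alpha_0}$. Suppose that we have an invisible $z_n:Z_n\to X$ with $Z_n\in\T^{\alpha_n}$, and write $z_n=fey$. By (T3) the ghost $ey$ equals $z't_n$, where $t_n:Z_n\to Z_{n+1}$ is a ghost and $Z_{n+1}\in\T^{\alpha_{n+1}}$. Then $z_{n+1}=fz'$ is invisible and $z_{n+1}t_n=z_n$. Let $V$ be the homotopy colimit of the resulting sequence. Since all $t_n$ are ghosts, $\T(V,E)=0$ for all $E\in\E$, so $V=0$ by (T1). But $z_0$ factors through $V$, so $z_0=0$. Therefore $f$ is an $\alpha_0$--phantom.

Iterating, we get a tower $X=X_0\leftarrow X_1\leftarrow\cdots$ of $\alpha_0$--phantoms such that every composite $p_n:X_n\to X$ has its cone in $\CL$. The map $p=\prod p_n:\prod X_n\to\prod X$ has its cone in $\CL$ too. Let $\sigma$ and $\sigma'$ be the maps $1-\mathrm{shift}$ for this tower and for the constant tower with value $X$, so that $\sigma'p=p\sigma$. The map $\sigma$ is invertible by (W2), hence $\cone(\sigma'p)\in\CL$. By the octahedral axiom $X[1]\cong\cone\sigma'$ lies in $\CL$.
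\end{proof}

Now fix a product preserving homological functor $F:\T\to\Ab$. A \emph{pair} $(X,x)$ consists of an object $X$ and an element $x\in F(X)$. A \emph{map of pairs} $f:(X',x')\to(X,x)$ is a map $f:X'\to X$ with $F(f)x'=x$. We say that $g:X\to Y$ \emph{kills} $x$ if $F(g)x=0$. A map $z:Z\to X$ is \emph{deep} for $(X,x)$ if $gz=0$ for every $g$ which kills $x$.

Deep maps are closed under precomposition, and a map out of a coproduct is deep if its components are. Maps of pairs send deep maps to deep maps. A deep map factors through every map of pairs $f:(X',x')\to(X,x)$, because $X\to\cone f$ kills $x$. We call such an $f$ \emph{$\alpha$--deep} if $fz'$ is deep for every $z':Z\to X'$ with $Z\in\T^\alpha$.

\begin{lem}\label{deep}
For every admissible $\alpha$, each pair is the target of an $\alpha$--deep map of pairs. Along any map of pairs, each deep map has a deep lift.
\end{lem}

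\begin{proof}
Let $(X,x)$ be a pair. For each $z:Z\to X$ with $Z\in\T^\alpha$ which is not deep, choose $g_z:X\to Y_z$ killing $x$ with $g_zz\neq0$. Since $F$ preserves products, $(g_z):X\to\prod Y_z$ kills $x$. Since $F$ is homological, $x$ lifts along the fibre of this map. The resulting map of pairs is $\alpha$--deep.

Now let $f:(X',x')\to(X,x)$ be a map of pairs and let $z:Z\to X$ be deep. Choose $\alpha$ with $Z\in\T^\alpha$, and an $\alpha$--deep $f':(X'',x'')\to(X',x')$. Then $z=ff'z''$ for some $z''$, and $f'z''$ is a deep lift of $z$.
\end{proof}

We say that $(X,x)$ \emph{generates $F$ at $Y$} if every element of $F(Y)$ has the form $F(u)x$ with $u:X\to Y$. In that case a deep map $z:Z\to X$ gives a well defined homomorphism
\[\theta_z:F(Y)\la\T(Z,Y),\qquad F(u)x\longmapsto uz.\]
It is natural with respect to maps between objects at which $(X,x)$ generates $F$. If $f:(X',x')\to(X,x)$ is a map of pairs, then $(X',x')$ also generates $F$ at $Y$. Moreover $\theta_{z'}=\theta_z$ at $Y$ for every deep lift $z'$ of $z$.

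The next lemma is the criterion from which all three theorems follow. Its first step uses a direct sequence with stable images, to be compared with the inverse tower in \cite[Theorem 4.7]{NKP} and \cite{MKP}.

\begin{lem}\label{criterion}
Let $\E$ be a test class. Suppose that a pair $(X,x)$ generates $F$ at every object of $\E$, and that there is a deep map $z:Z_0\to X$ such that $\theta_z$ is injective at every object of $\E$. Then $F$ is representable.
\end{lem}

\begin{proof}
\emph{Step 1. There is a deep map $w:W\to X$ such that $\theta_w$ is bijective at every $E\in\E$.}

Choose an admissible $\alpha_0$ with $X,Z_0\in\T^{\alpha_0}$, a scale over it, and $\alpha$--deep maps
\[(X_2,x_2)\stackrel{f'}{\la}(X_1,x_1)\stackrel{f}{\la}(X,x).\]
We construct deep maps $z_n:Z_n\to X_1$ with $Z_n\in\T^{\alpha_n}$, and maps $t_n:Z_n\to Z_{n+1}$ with $z_{n+1}t_n=z_n$. Write $\theta_n=\theta_{z_n}=\theta_{fz_n}$. For $z_0$ take a deep lift of $z$.

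Given $z_n$, let $k:K\to Z_n$ be the fibre of $fz_n$, so that $K\in\T^{\alpha_n}$. For $E\in\E$, the image of $\theta_n$ consists of the maps $Z_n\to E$ which factor through $fz_n$, that is, of those which vanish on $k$. Let $z':Z_n\to X_2$ be a deep lift of $z_n$. For any $u:X_2\to E$ we have $uz'=\theta_n(F(u)x_2)$, hence $uz'k=0$. Thus $z'k$ is a ghost. By (T3) we can write $z'k=sc$, where $c:K\to Z'$ is a ghost and $Z'\in\T^{\alpha_{n+1}}$.

Let $Z_{n+1}\in\T^{\alpha_{n+1}}$ be the cone of $(k,-c):K\to Z_n\oplus Z'$, and let $t_n:Z_n\to Z_{n+1}$ be the induced map. The map $(z',s)$ factors through a map $z'':Z_{n+1}\to X_2$. Put $z_{n+1}=f'z''$. This map is deep because $f'$ is $\alpha$--deep, and $z_{n+1}t_n=z_n$. Moreover $t_nk$ factors through $c$, so it is a ghost. Consequently
\begin{equation}\label{stable}
\T(t_n,E)\,\theta_{n+1}=\theta_n
\qquad\text{and}\qquad
\operatorname{Im}\T(t_n,E)=\operatorname{Im}\theta_n
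\end{equation}
for all $E\in\E$.

Since $\theta_0$ is injective, so is every $\theta_n$. By \eqref{stable} the tower $\T(Z_n,E)$ satisfies the Mittag--Leffler condition, and the $\theta_n$ identify its limit with $F(E)$. Let $W\in\T^\alpha$ be the homotopy colimit of the $Z_n$, and let $w_1:W\to X_1$ be a map induced by the $z_n$. Then $w=fw_1$ is deep because $f$ is $\alpha$--deep. The Milnor sequence gives $\T(W,E)\cong\varprojlim\T(Z_n,E)$, and this isomorphism takes $\theta_w$ to $(\theta_n)_n$. Hence $\theta_w$ is bijective at $E$.

\smallskip
\emph{Step 2. For every set $\Y_0$ of objects there are a map of pairs $(X',x')\to(X,x)$ and a deep lift $w'$ of $w$ such that $\theta_{w'}$ is defined and bijective at all objects of $\Y_0$.}

Call an object $Y$ \emph{good} if there is a set $\Y$, containing all $Y[n]$, with the following property. Whenever $(X',x')\to(X,x)$ is a map of pairs, $(X',x')$ generates $F$ at all objects of $\Y$, and $w'$ is a deep lift of $w$, the map $\theta_{w'}$ is bijective at all $Y[n]$.

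The objects of $\E$ are good by Step 1, and shifts of good objects are good. Cones of maps between good objects are good by the five lemma. Products of good objects are good because $F$ and $\T(W,-)$ preserve products. In the last two cases one takes the union of the witnessing sets, adds the shifts of the new object, and uses the naturality of $\theta_{w'}$. By Lemma \ref{coloc}, every object is good.

Now let $\Y$ be the union of witnessing sets for the objects of $\Y_0$, and put
\[X'=X\times\prod_{Y\in\Y}\ \prod_{y\in F(Y)}Y.\]
Let $x'\in F(X')$ be the element whose components are $x$ and the $y$'s. Then $(X',x')$ generates $F$ on $\Y$, and the projection to $X$ is a map of pairs. Lemma \ref{deep} provides $w'$.

\smallskip
\emph{Step 3. $F\cong\T(W,-)$.}

Suppose not. Then for each $\xi\in F(W)$ there is an object $Y_\xi$ such that the map $\T(W,Y_\xi)\to F(Y_\xi)$, $g\mapsto F(g)\xi$, is not bijective. Apply Step 2 to the set consisting of $W$ and all the $Y_\xi$, and take $\xi=\theta_{w'}^{-1}(1_W)$. By naturality $\theta_{w'}(F(g)\xi)=g$ for all $g:W\to Y_\xi$. So $g\mapsto F(g)\xi$ is inverse to the bijection $\theta_{w'}$ at $Y_\xi$, a contradiction.
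\end{proof}

We now verify the hypotheses of the criterion for $\alpha$--pure--injective cogenerators.

\begin{lem}\label{pure}
Let $\CS$ be a cogenerating set of $\alpha$--pure--injective objects. Then $\T=\Coloc\CS$ and $\T\opp$ satisfies Brown representability.
\end{lem}

\begin{proof}
We may assume that $\CS$ is closed under shifts. Let $\E$ be the class of all products of objects of $\CS$; these are again $\alpha$--pure--injective. Condition (T1) holds by hypothesis. For (T2), take the canonical map from $X$ to the product indexed by all maps $X\to S$ with $S\in\CS$.

To prove (T3), fix $Z$ and let $I$ be the set of nonzero maps from $Z$ to objects of $\CS$. Choose a regular $\beta\geq\alpha$ with $Z\in\T^\beta$ and $\beta>|I|$. Let $\varphi:Z\to Y$ be a ghost, with fibre $k:K\to Z$. No $u\in I$ factors through $\varphi$, so $uk\neq0$. The target of $u$ is $\alpha$--pure--injective, so there is $t_u:Z_u\to K$ with $Z_u\in\T^\alpha$ and $ukt_u\neq0$. Form a triangle
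\[\coprod_{u\in I}Z_u\xrightarrow{(kt_u)}Z\stackrel{\iota}{\la}Z'\la\coprod_{u\in I}Z_u[1].\]
Then $Z'\in\T^\beta$ and $\varphi$ factors through $\iota$. No $u\in I$ factors through $\iota$, so $\iota$ is a ghost. Hence $\E$ is a test class, and $\T=\Coloc\CS$ by Lemma \ref{coloc}.

Let $F$ be homological and product preserving. Put $X=\prod_{S\in\CS}\prod_{m\in F(S)}S$ and let $x\in F(X)$ have the components $m$. This pair generates $F$ on $\CS$, hence on $\E$. Let $z:Z_0\to X$ be the map whose components are all the deep maps to $X$ from objects of $\T^\alpha$. Choose an $\alpha$--deep map $f:(X',x')\to(X,x)$. If $u:X\to E$ with $E\in\E$ satisfies $uz=0$, then $uf$ is an $\alpha$--phantom. Thus $uf=0$ and $F(u)x=F(uf)x'=0$. So $\theta_z$ is injective on $\E$, and Lemma \ref{criterion} applies.
\end{proof}

Modules which are small relative to a strongly compact cardinal $\kappa$ are known to be $\kappa$--pure--injective; see \cite{ST,CS}. The next lemma transfers this idea to triangulated categories.

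\begin{lem}\label{compact}
Let $\kappa$ be admissible and strongly compact. If $|\T(Z,E)|<\kappa$ for all $Z\in\T^\kappa$, then $E$ is $\kappa$--pure--injective.
\end{lem}

\begin{proof}
For $Y\in\T$ let $D(Y)$ be the group of natural transformations $\T(-,Y)\to\T(-,E)$ between additive functors on $\T^\kappa$. The canonical map $c_Y:\T(Y,E)\to D(Y)$ has the $\kappa$--phantoms as its kernel. We shall show that it is bijective.

We claim that $D$ is cohomological. Let $A\stackrel{a}{\to}B\stackrel{b}{\to}C\to A[1]$ be a triangle, and let $s\in D(B)$ vanish on all maps which factor through $a$. We need $t\in D(C)$ with $t(by)=s(y)$ for all $y$. Such a $t$ is a solution of a system with one unknown $t_z\in\T(Z,E)$ for each $z:Z\to C$ with $Z\in\T^\kappa$. The equations are
\[t_{z+z'}=t_z+t_{z'},\qquad t_{zg}=t_zg,\qquad t_{by}=s(y),\]
where $g$ runs over maps in $\T^\kappa$ and $y$ over maps from objects of $\T^\kappa$ to $B$.

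Consider a set $\Lambda$ of fewer than $\kappa$ equations. Let $P$ be the coproduct of the domains of those $z$ for which $t_z$ occurs in $\Lambda$. Denote the inclusions by $i_z$, and define $p:P\to C$ by $pi_z=z$. Each equation of the first or second kind in $\Lambda$ gives a map $i_{z+z'}-i_z-i_{z'}$ or $i_{zg}-i_zg$ into $P$ which is annihilated by $p$. Let $q:P\to Q$ be the map to the cone of the morphism having all these as components. Then $Q\in\T^\kappa$ and $p$ factors through $q$.

Let $P'\in\T^\kappa$ be the coproduct of the domains of the maps $y$ in the equations of the third kind in $\Lambda$. Let $y':P'\to B$ and $j:P'\to P$ have components $y$ and $i_{by}$, so that $pj=by'$. If $k$ is the fibre of $qj$, then $by'k=0$. Thus $y'k$ factors through $a$, and $s(y')k=s(y'k)=0$. Therefore $s(y')=vqj$ for some $v:Q\to E$. The values $t_z^\Lambda=vqi_z$ solve $\Lambda$; set $t^\Lambda_z=0$ for the remaining unknowns.

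By strong compactness there is a $\kappa$--complete ultrafilter on the set of all such $\Lambda$ which contains, for each equation, the set of those $\Lambda$ containing it. For fixed $z$ the function $\Lambda\mapsto t_z^\Lambda$ takes fewer than $\kappa$ values, so it has a constant value $t_z$ on a member of the ultrafilter. Each equation involves finitely many unknowns, so these values solve the whole system. This proves the claim.

The objects $Y$ for which all $c_{Y[n]}$ are bijective thus form a triangulated subcategory, and it contains $\T^\kappa$ by Yoneda's lemma. By (W3) the map $D(\coprod Y_i)\to\prod D(Y_i)$ is always injective. If all $c_{Y_i}$ are bijective, then the composite of this map with $c_{\coprod Y_i}$ is bijective, and hence so is $c_{\coprod Y_i}$. The subcategory is therefore localizing, and it equals $\T$ by (W2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
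By Lemma \ref{pure}, (i) implies (ii) and (iii). If $\T=\Coloc\CS$ and $X$ has no nonzero maps to shifts of objects of $\CS$, then $\T(X,X)=0$. So (iii) implies (iv).

For (ii)$\Rightarrow$(iv) we recall the argument of \cite[Proposition 5]{MS}. Suppose that no set cogenerates $\T$. For each admissible $\alpha$ there are then nonzero objects with no nonzero maps to objects of $\T^\alpha$. Let $\X_\alpha$ be the set of those of least set--theoretic rank. The functor
\[F=\prod_\alpha\prod_{X\in\X_\alpha}\T(X,-)\]
has small values by (W1). It is homological and preserves products. If it were represented by $W\in\T^\alpha$, then any $X\in\X_\alpha$ would be a direct summand of $W$, contrary to $\T(X,W)=0$.

Finally, let $\CS$ be a cogenerating set, which we may take closed under shifts, and fix an admissible $\alpha$. Suppose that $\kappa>\alpha$ is strongly compact and exceeds $|\T(Z,S)|$ for all $Z\in\T^\alpha$ and $S\in\CS$. The objects $Z$ with $|\T(Z,S)|<\kappa$ for all $S\in\CS$ form a thick subcategory. Since $\kappa$ is inaccessible, it is closed under coproducts of fewer than $\kappa$ objects, so it contains $\T^\kappa$ by (W1). By Lemma \ref{compact} the objects of $\CS$ are $\kappa$--pure--injective. This gives (i), and $\T=\Coloc\CS$ by Lemma \ref{pure}.
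\end{proof}

\begin{rem}
For a given $\T$ and $\CS$, the proof uses just one strongly compact cardinal, above an explicit bound. Removing it would probably need a route which avoids (i). Indeed, Cort\'es-Izurdiaga and \v{S}aroch \cite{CS} showed that if $0^\sharp$ does not exist, then every $\alpha$--pure--injective module is already pure--injective.
\end{rem}

For Theorem \ref{descent} we need a factorization property. It is a variant of the factorization arguments in \cite[Chapter 4]{N}, and we include a proof.

\begin{lem}\label{factor}
Let $H:\T\to\U$ be a coproduct preserving triangulated functor between well generated categories, and let $\beta$ be admissible for both. Every map $M\to HY$ with $M\in\U^\beta$ factors through $Hz$ for some $z:Z\to Y$ with $Z\in\T^\beta$.
\end{lem}

\begin{proof}
Let $\CP$ be the class of objects $Y$ for which this holds for all $M\in\U^\beta$. It contains $\T^\beta$ and is closed under shifts. By (W3) for $\U$ it is closed under coproducts. Let $\CQ$ be the class of those $Y$ such that $\cone z\in\CP$ for all $z:Z\to Y$ with $Z\in\T^\beta$. Then $\T^\beta\subseteq\CQ\subseteq\CP$, and $\CQ$ is closed under shifts. We claim:
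\begin{enumerate}
\item[$(*)$] If $Y_1\to Y_2\to Y_3\to Y_1[1]$ is a triangle with $Y_1\in\CQ$ and $Y_3\in\CP$, then $Y_2\in\CP$.
\end{enumerate}
Indeed, given $m:M\to HY_2$, the composite $M\to HY_3$ factors through $Hz$ for some $z:Z\to Y_3$ with $Z\in\T^\beta$. So $m$ lifts to $HY'$, where $Y'\to Y_2$ is the fibre of $Y_2\to Y_3\to\cone z$. By the octahedral axiom $Y'$ is the cone of a map $Z[-1]\to Y_1$. Hence $Y'\in\CP$, and $(*)$ follows.

Suppose now that $Y_1,Y_3\in\CQ$, and let $z:Z\to Y_2$ with $Z\in\T^\beta$. Applying $(*)$ to the triangle $Y_1\to\cone z\to\cone(Z\to Y_3)\to Y_1[1]$ shows that $Y_2\in\CQ$. Next let $z:Z\to\coprod Y_i$ with $Z\in\T^\beta$ and all $Y_i\in\CQ$. Write $z=(\coprod z_i)g$ as in (W3). There is a triangle
\[\cone g\la\cone z\la\coprod\cone z_i\la(\cone g)[1]\]
with $\cone g\in\T^\beta$, so $\cone z\in\CP$ by $(*)$. Thus $\CQ$ is localizing, and $\CQ=\T$ by (W2).
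\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
By Brown representability $H$ has a right adjoint $G$, which is triangulated and preserves products. Let $\eta$ be the unit of the adjunction, and let $\E$ be the essential image of $G$. A map $\varphi$ is a ghost exactly when $H\varphi=0$. Condition (T1) is the hypothesis on $H$, and $\eta$ provides the preenvelopes in (T2).

For (T3), given $Z$, choose $\beta$ admissible for both categories with $Z\in\T^\beta$ and $HZ\in\U^\beta$. Let $\varphi:Z\to Y$ be a ghost with fibre $k:K\to Z$. Then $Hk$ has a section. By Lemma \ref{factor} this section factors through $Ht$ for some $t:Z''\to K$ with $Z''\in\T^\beta$. So $H(kt)$ is a split epimorphism, and $Z\to\cone(kt)$ is a ghost. Its target is in $\T^\beta$, and $\varphi$ factors through it. Thus $\E$ is a test class.

Let $F:\T\to\Ab$ be homological and product preserving. By hypothesis $FG$ is representable. So there are $M\in\U$ and $x\in F(GM)$ such that $s\mapsto F(Gs)x$ is a bijection $\U(M,U)\to F(GU)$ for every $U\in\U$. In particular $(GM,x)$ generates $F$ on $\E$.

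Choose $\beta$ admissible for both categories with $M\in\U^\beta$, and a $\beta$--deep map $f:(X',x')\to(GM,x)$. Let $s:M\to HX'$ satisfy $F(Gs)x=F(\eta_{X'})x'$. By Lemma \ref{factor}, $s$ factors through $Ht$ for some $t:Z_0\to X'$ with $Z_0\in\T^\beta$. The map $z=ft$ is deep. Suppose that $u:GM\to GU$ satisfies $uz=0$, and write $uf=(Gv)\eta_{X'}$ with $v:HX'\to U$. By adjunction $v\,Ht=0$, so $vs=0$ and
\[F(u)x=F(Gv)F(\eta_{X'})x'=F(G(vs))x=0.\]
Hence $\theta_z$ is injective on $\E$, and Lemma \ref{criterion} applies.
\end{proof}

We turn to Theorem \ref{add}. From now on $\C$ is a set of countably generated modules. If $R$ has several objects, an element of a module means an element of one of its values.

Call a complex \emph{decomposed} if each of its terms is given as a direct sum of modules from $\C$. For each $P\in\Add\C$, Eilenberg's swindle gives a direct sum $N$ of modules from $\C$ with $P\oplus N\cong N$. So, after adding a contractible complex, every complex over $\Add\C$ becomes decomposed. A subcomplex of a decomposed complex is \emph{standard} if its terms are subsums of the given decompositions. It is \emph{countable} if countably many summands occur in it altogether. Since the summands are countably generated, any countable set of elements lies in a countable standard subcomplex.

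Consider the set of all $\tau=(\delta,a)$, where $\delta:A\to B$ is a homomorphism between finite direct sums of modules from $\C$ and $a$ is an element of $A$. Define additive functors $\Phi_\tau:\Add\C\to\Ab$ by
\[\Phi_\tau(Y)=\frac{\{g(a)\mid g\in\Hom_R(A,Y)\}}{\{g(\delta a)\mid g\in\Hom_R(B,Y)\}}.\]
They preserve direct sums, since an element of a direct sum has finitely many nonzero components.

The next lemma plays the role of Neeman's theorem \cite{NKF} that pure acyclic complexes of projectives are contractible; see \cite{P} for a related result on contramodules. The reduction to countable pieces follows the pattern of Kaplansky's theorem on projective modules.

\begin{lem}\label{contract}
If $X$ is a decomposed complex and $\Phi_\tau(X)$ is acyclic for all $\tau$, then $X$ is contractible.
\end{lem}

\begin{proof}
We first show that for every $x\in X^n$ there is a graded endomorphism $h$ of $X$ of degree $-1$ with $(dh+hd)x=x$. Choose finite subsums $A\subseteq X^n$ and $B\subseteq X^{n+1}$ containing $x$ and $dx$ respectively. Let $\delta:A\to B$ be the corresponding component of $d$, and put $\tau=(\delta,x)$. Since $dx=\delta x$, the class of $x$ in $\Phi_\tau(X^n)$ is a cycle, hence a boundary. This means that $x=dg(x)+g'(dx)$ for some $g:A\to X^{n-1}$ and $g':B\to X^n$. Extending $g$ and $g'$ by zero on all other summands gives $h$.

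Next we show that, if $X\neq0$, then $X$ has a nonzero contractible standard subcomplex. Start with a nonzero countable standard subcomplex $U_0$ and with $\psi_0=1_X$. At stage $k\geq1$ pick a homogeneous element $x_k$ of $U_{k-1}$. Choose $h_k$ of degree $-1$ such that the chain map
\[\psi_k=(1-dh_k-h_kd)\psi_{k-1}\]
annihilates $x_k$; this is possible by the previous paragraph. Then choose a countable standard subcomplex $U_k\supseteq U_{k-1}$ containing $h_j(U_{k-1})$ for all $j\leq k$. Each $U_k$ is countably generated, so by diagonal enumeration we can arrange that the $x_k$ generate $U=\bigcup U_k$.

The subcomplex $U$ is stable under all $h_k$, and $\psi_k$ annihilates $x_1,\dots,x_k$. Hence the sum $h=\sum_{k\geq1}h_k\psi_{k-1}$ is finite on each element of $U$. On $U$ we have
\[dh+hd=\sum_{k\geq1}(\psi_{k-1}-\psi_k)=1,\]
so $U$ is contractible.

Finally, by Zorn's lemma there is a maximal pair consisting of a standard subcomplex $V$ of $X$ and a contracting homotopy of $V$. The complex $X/V$ is decomposed and homotopy equivalent to $X$, so it satisfies the hypothesis. If it were nonzero, it would have a nonzero contractible standard subcomplex $V'/V$. The degreewise split sequence $0\to V\to V'\to V'/V\to0$ would then split as a sequence of complexes. The contracting homotopy of $V$ would extend to one of $V'$, contrary to maximality. So $V=X$.
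\end{proof}

\begin{proof}[Proof of Theorem \ref{add}]
By \cite[Corollary 7.9]{PS}, the category $\Htp{\Add M}$ is well generated for every object $M$ of an accessible additive category with coproducts. In particular $\T=\Htp{\Add\C}$ is well generated. The functors $H_\tau=\mathrm{H}^0\circ\Phi_\tau:\T\to\Ab$ are homological and preserve coproducts. By Brown representability there are objects $E_\tau$ with
\[\T(-,E_\tau)\cong\Hom_\Z(H_\tau(-),\Q/\Z).\]
They cogenerate $\T$ by Lemma \ref{contract}.

The countable decomposed complexes form a set up to isomorphism, so they all lie in $\T^\alpha$ for some admissible $\alpha$. Let $X$ be decomposed. Any cycle of $\Phi_\tau(X)$ lies in $\Phi_\tau(U)$ for a countable standard subcomplex $U$. It is a cycle there, because $\Phi_\tau(U)\to\Phi_\tau(X)$ is injective. Hence $H_\tau$ annihilates all $\alpha$--phantoms, and so $E_\tau$ is $\alpha$--pure--injective. Thus $\T$ satisfies statement (i) of Theorem \ref{main}.
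\end{proof}

We close with the resulting adjoint functor theorem, which extends the final corollary of \cite{MKP}.

\begin{cor}\label{adjoint}
Let $\T$ be one of the following categories:
\begin{enumerate}
\item[(a)] a localizing subcategory of $\Htp{\Add\C}$ generated by a set, where $\C$ is a set of countably generated modules;
\item[(b)] a well generated category with a cogenerating set, assuming that there is a proper class of strongly compact cardinals.
\end{enumerate}
Then every product preserving triangulated functor from $\T$ to a triangulated category with small hom--sets has a left adjoint.
\end{cor}

\begin{proof}
In case (a), $\T$ is well generated by \cite[Theorem 7.2.1]{KL}. So $\T\opp$ satisfies Brown representability by Theorem \ref{add} and by Theorem \ref{descent} applied to the inclusion. In case (b) it does so by Theorem \ref{main}. If $G:\T\to\U$ is a functor as in the statement, then $\U(U,G-)$ is homological and preserves products for every $U\in\U$. It is therefore representable.
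\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} M.~Cort\'es-Izurdiaga, J.~\v{S}aroch, \emph{The cotorsion pair generated by the Gorenstein projective modules and $\lambda$-pure-injective modules}, arXiv:2104.08602.

\bibitem{DD} E.~Dror, W.~G.~Dwyer, \emph{A long homology localization tower}, Comment. Math. Helv. 52 (1977), 185--210.

\bibitem{KW} H.~Krause, \emph{On Neeman's well generated triangulated categories}, Doc. Math. 6 (2001), 121--126.

\bibitem{KB} H.~Krause, \emph{A Brown representability theorem via coherent functors}, Topology 41 (2002), 853--861.

\bibitem{KL} H.~Krause, \emph{Localization theory for triangulated categories}, in: Triangulated categories, London Math. Soc. Lecture Note Ser. 375, Cambridge Univ. Press, 2010, 161--235.

\bibitem{MD} G.~C.~Modoi, \emph{The dual of Brown representability for homotopy categories of complexes}, arXiv:1207.2113.

\bibitem{MBD} G.~C.~Modoi, \emph{The dual of Brown representability for some derived categories}, arXiv:1305.6028.

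\bibitem{MKP} G.~C.~Modoi, \emph{The dual of the homotopy category of projective modules satisfies Brown representability}, arXiv:1308.0113.

\bibitem{MC} G.~C.~Modoi, \emph{Constructing cogenerators in triangulated categories and Brown representability}, arXiv:1402.7211.

\bibitem{MS} G.~C.~Modoi, J.~\v{S}\v{t}ov\'\i\v{c}ek, \emph{Brown representability often fails for homotopy categories of complexes}, arXiv:1012.4109.

\bibitem{N} A.~Neeman, \emph{Triangulated Categories}, Ann. of Math. Stud. 148, Princeton Univ. Press, 2001.

\bibitem{NKF} A.~Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. 174 (2008), 255--308.

\bibitem{NKP} A.~Neeman, \emph{Explicit cogenerators for the homotopy category of projective modules over a ring}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 607--629.

\bibitem{OPS} S.~Oppermann, C.~Psaroudakis, T.~Stai, \emph{Partial Serre duality and cocompact objects}, arXiv:2104.12498.

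\bibitem{P} L.~Positselski, \emph{A contramodule generalization of Neeman's flat and projective module theorem}, arXiv:2408.10928.

\bibitem{PS} L.~Positselski, J.~\v{S}\v{t}ov\'\i\v{c}ek, \emph{Derived, coderived, and contraderived categories of locally presentable abelian categories}, J. Pure Appl. Algebra 226 (2022); arXiv:2101.10797.

\bibitem{ST} J.~\v{S}aroch, J.~Trlifaj, \emph{Test sets for factorization properties of modules}, Rend. Semin. Mat. Univ. Padova 144 (2020), 217--238.

\end{thebibliography}

\end{document}
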